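\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}

\begin{document}

\title[A Short Proof of Spatial Cohesiveness]{A Short Proof of Spatial Cohesiveness for Second-Order Self-Propelled Swarms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A swarm is cohesive if its agents eventually stay within a fixed distance of a common center. Medynets and Popovici proved cohesiveness for the model $\ddot r_k=-p_k(|\dot r_k|)\dot r_k-\sum_m a_{k,m}r_m$, where the matrix $A=\{a_{k,m}\}$ is symmetric and positive semidefinite and $p_k(z)z\to\infty$ as $z\to\infty$. Their main theorem states that an associated Li\'enard system is ultimately bounded on each member of a family of invariant manifolds. We give a short, self-contained proof of this theorem under the same hypotheses.

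The proof uses one smooth Lyapunov function with no adjustable parameters. It is the sum of the mechanical energy and $\sqrt{1+|w|^2}$, where $w$ satisfies a stable linear equation forced by a function of the velocities alone. The same computation applies to swarms in which linear and bounded couplings act together.
\end{abstract}

\maketitle

\section{Introduction}

Flocks of birds and teams of robots keep together even though each member supplies its own propulsion. A mathematical model of such a group should reproduce this behavior: after a transient, the speeds of the agents and the diameter of the group should be bounded by constants that do not depend on the initial state. A standard test case is the \emph{parabolic potential model}
\begin{equation}\label{eqnParabolic}
\ddot r_k=(1-|\dot r_k|^2)\dot r_k-(r_k-\bar r),\qquad \bar r=\frac1n\sum_{m=1}^n r_m .
\end{equation}
Slow agents gain energy and fast agents lose it, so the mechanical energy is not monotone. In particular, a large amount of energy stored in the coupling is not being dissipated at the moments when all agents move slowly.

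Medynets and Popovici \cite{MP} treated the more general model
\begin{equation}\label{eqnSwarm}
\ddot r_k=-p_k(|\dot r_k|)\dot r_k-\sum_{m=1}^n a_{k,m}r_m,\qquad r_k\in\R^d,\quad k=1,\ldots,n,
\end{equation}
in which $A=\{a_{k,m}\}$ is symmetric and positive semidefinite, and the $C^1$ functions $p_k$ satisfy $p_k(z)z\to\infty$ as $z\to\infty$. The velocities $x_k=\dot r_k$ solve the Li\'enard system
\begin{equation}\label{eqnLienard}
\ddot x_k=-\nabla F_k(x_k)\,\dot x_k-\sum_{m=1}^n a_{k,m}x_m,\qquad F_k(x_k)=p_k(|x_k|)x_k .
\end{equation}
The kernel of $A$ gives rise to first integrals of (\ref{eqnLienard}), and the main theorem of \cite{MP} says that the system is ultimately bounded on each of their common level sets. The cohesiveness of (\ref{eqnSwarm}) is a consequence. For the finer dynamics of (\ref{eqnParabolic}) we refer to \cite{Popovici}.

The goal of this paper is to simplify the proof of that theorem. In the notation of (\ref{eqnSwarm}), the idea is to follow the vector $w=-Ar-\dot r$. It satisfies
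$$\dot w=-w+\big[F(\dot r)-\dot r-A\dot r\big],$$
and the bracket depends only on the velocities. When the velocities are large, the loss of mechanical energy exceeds the norm of the bracket. When they are not, the bracket is bounded and a large $w$ decays. Hence the energy plus $|w|$ decreases whenever $(\dot r,Ar)$ is large. We use $\sqrt{1+|w|^2}$ in place of $|w|$ to keep everything smooth.

Let us compare this with earlier work. The proof in \cite{MP} is the only one we know that has been written out for (\ref{eqnLienard}). It perturbs the energy by a nonsmooth ramp function of the velocities, which calls for a chain rule for weak derivatives. It then splits the accelerations into components along and across the velocities, tunes three parameters in turn, and estimates the derivative separately in two regions. None of these steps is needed below. We do keep from \cite{MP} the Li\'enard variable $y+F(x)$, the matrix $S$, and the unperturbed energy.

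The closest precedent for our Lyapunov function is in control theory. Arcak and Teel \cite{AT} proved input-to-state stability for passive, detectable linear systems in feedback with an unbounded sector nonlinearity; see \cite{Guiver} for later developments. They add to the energy a nonlinear rescaling of a quadratic form supplied by detectability, and this design is the one we follow. Their theory offers another route to the theorem, once (\ref{eqnLienard}) is restricted to a level set and a bounded part of the nonlinearity is treated as an input. What we contribute is the explicit choice of $w$ and the resulting direct estimate, which needs no matrix Lyapunov equation, comparison functions, or small parameter.

Controlling a damping force by the power it dissipates is also a familiar device for nonlinear wave equations. Haraux \cite[Theorem 3.1]{Haraux} uses it, together with estimates over time windows, to obtain ultimate bounds for $\ddot r+Ar+g(\dot r)=h(t)$. That theorem assumes that $A$ is coercive and that $g$ is monotone and dissipates at least quadratically. All three assumptions may fail for (\ref{eqnSwarm}). Our proofs do not rely on any result of the papers just mentioned.

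Theorem \ref{ThmMain} is the main theorem of \cite{MP}, and Corollary \ref{CorSwarm} derives the cohesiveness of (\ref{eqnSwarm}) from it. Theorem \ref{ThmBounded} adds a bounded coupling to (\ref{eqnSwarm}) and weakens the growth condition on $p_k$.

\section{Linear Coupling}\label{SectionLinear}

We collect $x_1,\ldots,x_n\in\R^d$ into one column vector $x\in\R^{nd}$, and do the same for other indexed families of vectors. An $n\times n$ matrix acts on such vectors blockwise, so that $(Ax)_k=\sum_m a_{k,m}x_m$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the corresponding operator norm.

Let $A$ be symmetric and positive semidefinite. Let $p_k:[0,\infty)\to\R$ be $C^1$ functions such that $p_k(z)z\to\infty$ as $z\to\infty$. Then $F_k(x_k)=p_k(|x_k|)x_k$ is a $C^1$ map of $\R^d$. Put $F(x)=(F_1(x_1),\ldots,F_n(x_n))$ and denote its Jacobian matrix by $\nabla F$. System (\ref{eqnLienard}) takes the form
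\begin{equation}\label{eqnMain}
\dot x=y,\qquad \dot y=-\nabla F(x)\,y-Ax .
\end{equation}
In terms of $u=y+F(x)$, it reads
\begin{equation}\label{eqnXU}
\dot x=u-F(x),\qquad \dot u=-Ax .
\end{equation}

Let $Q$ be the orthogonal projection onto $\ker A$. Since $QA=0$, the vector $Qu$ is constant along solutions. Thus, for each $E=(E_1,\ldots,E_n)\in\R^{nd}$, the set
$$\mathcal M=\{(x,y): Q[y+F(x)]=E\}$$
is invariant. The symmetric matrix $S=A+Q$ agrees with the identity on $\ker A$ and with $A$ on $(\ker A)^\perp$. It is therefore positive definite, and
\begin{equation}\label{eqnS}
S^{-1}A=I-Q .
\end{equation}

\begin{theorem}[{\cite[Theorem 2.1]{MP}}]\label{ThmMain}
For every $E$ such that $\mathcal M$ is non-empty, there are constants $a,b>0$ with the following property. Every solution of (\ref{eqnMain}) that starts in $\mathcal M$ exists for all $t\ge0$ and satisfies $|x_k(t)|\le a$ and $|y_k(t)|\le b$, $k=1,\ldots,n$, for all sufficiently large $t$.
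\end{theorem}

\begin{proof}
(I) Set $w=u-x$ and
$$V=H+N,\qquad H=\tfrac12|x|^2+\tfrac12u^TS^{-1}u,\qquad N=\sqrt{1+|w|^2}.$$
By (\ref{eqnXU}), (\ref{eqnS}), and $Qu=E$,
\begin{align}
\dot H&=x^T[u-F(x)]-u^T(I-Q)x=x^T[E-F(x)],\label{eqnH}\\
\dot w&=-Ax-u+F(x)=-w+[F(x)-x-Ax].\label{eqnW}
\end{align}
Since $|w|\le N$ and $|w|^2/N=N-1/N\ge|w|-1$, Equation (\ref{eqnW}) gives
\begin{equation}\label{eqnN}
\dot N=\frac{w^T\dot w}{N}\le 1-|w|+|F(x)|+(1+\|A\|)|x| .
\end{equation}

\medskip
(II) Put $L=2+\|A\|+|E|$. Adding (\ref{eqnH}) and (\ref{eqnN}), and using $|x|\le\sum_k|x_k|$ and $|F(x)|\le\sum_k|F_k(x_k)|$, we obtain
\begin{align*}
\dot V&\le 1-|x|-|w|+\big[L|x|+|F(x)|-x^TF(x)\big]\\
&\le 1-|x|-|w|+\sum_k h_k(|x_k|),
\end{align*}
where $h_k(z)=z\big[L+|p_k(z)|-p_k(z)z\big]$. Once $z\ge2$ and $p_k(z)z\ge2L$, both $L$ and $|p_k(z)|$ are at most $\frac12p_k(z)z$, so $h_k(z)\le0$. Hence the continuous functions $h_k$ are bounded above on $[0,\infty)$. With $C=1+\sum_k\sup h_k$, we conclude that
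\begin{equation}\label{eqnKey}
\dot V\le C-|x|-|w| .
\end{equation}

\medskip
(III) Let $V_*$ be the maximum of $V$ on the compact set $\{(x,w):|x|+|w|\le C+1\}$. By (\ref{eqnKey}), $\dot V\le-1$ whenever $V>V_*$. Therefore
$$V(t)\le\max\{V_*,\,V(0)-t\}$$
for as long as the solution exists. Since $V\ge\frac12|x|^2+|w|$ and $y=w+x-F(x)$, the solution stays bounded and so exists for all $t\ge0$. For $t\ge V(0)$ we have $V(t)\le V_*$, and hence
$$|x(t)|\le a:=\sqrt{2V_*},\qquad |y(t)|\le b:=V_*+a+\max_{|\xi|\le a}|F(\xi)| .$$
These constants do not depend on the solution.
\end{proof}

\begin{remark}
The form of $F_k$ was used only to bound $L|\xi|+|F_k(\xi)|-\xi^TF_k(\xi)$ from above on $\R^d$. The proof therefore also covers the anisotropic propulsion of \cite[Remark 2.2]{MP}, that is, $C^1$ maps $F_k(\xi)=p_k(\xi)\xi$ with $p_k(\xi)|\xi|\to\infty$ as $|\xi|\to\infty$.
\end{remark}

As in \cite{MP}, the statement about the swarm follows at once.

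\begin{corollary}\label{CorSwarm}
There is a constant $K$ such that every solution of (\ref{eqnSwarm}) satisfies
$$|\dot r(t)|\le K,\qquad |\ddot r(t)|\le K,\qquad |r(t)-Qr(t)|\le K$$
for all sufficiently large $t$.
\end{corollary}

\begin{proof}
The pair $(x,y)=(\dot r,\ddot r)$ solves (\ref{eqnMain}), and $u=y+F(x)=-Ar$. Thus $Qu=0$, so Theorem \ref{ThmMain} with $E=0$ bounds $x$, $y$, and hence $u$. By (\ref{eqnS}), $r-Qr=S^{-1}Ar=-S^{-1}u$.
\end{proof}

If $A$ is invertible, then $Q=0$ and the positions themselves are ultimately bounded. If $\ker A$ is spanned by $(1,\ldots,1)^T$, as it is for (\ref{eqnParabolic}), then $(Qr)_k=\bar r$ and the agents gather within distance $K$ of their center of mass.

\section{Bounded Coupling}\label{SectionBounded}

The same argument allows a bounded force, such as a soft repulsion between agents, to act alongside the linear attraction. Placing a small weight on $N$ also relaxes the growth condition on $p_k$. The case $A=0$ of the next result contains \cite[Theorem 3.1]{MP}.

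\begin{theorem}\label{ThmBounded}
Let $A$ be symmetric and positive semidefinite, and consider the system
\begin{equation}\label{eqnBounded}
\ddot r_k=-p_k(|\dot r_k|)\dot r_k-\sum_{m=1}^n a_{k,m}r_m+c_k(t,r,\dot r),\qquad k=1,\ldots,n .
\end{equation}
Assume that the functions $p_k$ and $c_k$ are continuous and that, for some constants $\mu_k$,
\begin{equation}\label{eqnThreshold}
|c_k|\le\mu_k<\liminf_{z\to\infty}p_k(z)z .
\end{equation}
Then there is a constant $K$ such that every solution exists for all $t\ge0$ and satisfies the three bounds of Corollary \ref{CorSwarm} for all sufficiently large $t$.
\end{theorem}

\begin{proof}
Put $x=\dot r$, $u=-Ar$, and $w=u-x$. Then $\dot x=u-F(x)+c$, $\dot u=-Ax$, and $Qu=0$. With $H$ and $N$ as before, the computations (\ref{eqnH})--(\ref{eqnN}) give
$$\dot H=x^T[c-F(x)],\qquad \dot N\le1+|c|-|w|+|F(x)|+(1+\|A\|)|x| .$$
Choose $\epsilon>0$ so small that $L_k:=\mu_k+\epsilon(2+\|A\|)<\liminf_{z\to\infty}p_k(z)z$ for every $k$. The function $V=H+\epsilon N$ satisfies
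$$\dot V\le\epsilon\Big(1+\sum_k\mu_k-|x|-|w|\Big)+\sum_k h_k(|x_k|),$$
where now $h_k(z)=z\big[L_k+\epsilon|p_k(z)|-p_k(z)z\big]$. For large $z$ the bracket equals $L_k-(1-\epsilon/z)p_k(z)z$, which is negative. So each $h_k$ is bounded above, and $\dot V\le\epsilon(C-|x|-|w|)$ with $C>0$ independent of the solution.

As in step (III) above, $V(t)\le\max\{V_*,V(0)-\epsilon t\}$ with $V_*$ independent of the solution. Hence $x$ and $u$ stay bounded. Since $\dot r=x$, the solution exists for all $t\ge0$. Eventually $V(t)\le V_*$, and the required bounds follow from $\dot r=x$, $\ddot r=u-F(x)+c$, and $r-Qr=-S^{-1}u$.
\end{proof}

\begin{remark}
Theorem \ref{ThmMain} remains true under the weaker assumption that $\liminf_{z\to\infty}p_k(z)z>|E_k|$ for every $k$. Indeed, on $\mathcal M$ the vector $u-E$ lies in $\ker Q$, which is the range of $A$. Choose $r(0)$ with $u(0)-E=-Ar(0)$, and let $\dot r=x$. Then $u-E=-Ar$ at all times, so $r$ solves (\ref{eqnBounded}) with $c=E$.

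The strict inequality cannot be replaced by a weak one, either here or in (\ref{eqnThreshold}). Take $n=d=1$, $A=0$, $c=E=1$, and $p(z)=(1+z^2)^{-1/2}$, so that $p(z)z\to1$. The velocity satisfies $\dot x=1-x/\sqrt{1+x^2}$. The right-hand side is positive everywhere, and therefore $x(t)\to\infty$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AT} M.~Arcak and A.~Teel, \emph{Input-to-state stability for a class of Lurie systems}, Automatica \textbf{38} (2002), 1945--1949.

\bibitem{Guiver} C.~Guiver, \emph{Passivity theorems for input-to-state stability of forced Lur'e inclusions and equations, and consequent entrainment-type properties}, arXiv:2406.15099 (2024).

\bibitem{Haraux} A.~Haraux, \emph{On the ultimate energy bound of solutions to some forced second order evolution equations with a general nonlinear damping operator}, arXiv:1708.07639 (2017).

\bibitem{MP} C.~Medynets and I.~Popovici, \emph{On spatial cohesiveness of second-order self-propelled swarming systems}, arXiv:2110.06344 (2021).

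\bibitem{Popovici} I.~Popovici, \emph{Stability of translating states for self-propelled swarms with quadratic potential}, arXiv:2309.01877 (2023).

\end{thebibliography}

\end{document}
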